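# A direct proof of Spector's noninequality for the fractional gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spector proved that the fractional gradient satisfies no $L^1$ trace inequality. We give a short proof in every dimension. One application of Tonelli's theorem turns the trace inequality for $|x_d|^{-\alpha}dx$ into the $L^1$ Hardy inequality on a half-space, which is false. We also give a short proof of the companion Lorentz inequality. Two independent complements answer a question of Shieh and Spector on the chain rule and a question of Spector on the Riesz transform.

## 1. Results and earlier work

Throughout, $d\ge1$, $0<\alpha<1$ and $s=1-\alpha$. We write $x=(x',x_d)\in\mathbb R^d$. The Riesz potential and the fractional gradient are
$$
I_su(x)=\frac1{\gamma(s)}\int_{\mathbb R^d}\frac{u(y)}{|x-y|^{d-s}}\,dy,
\qquad D^\alpha u=\nabla I_su,
$$
where $\gamma(s)>0$ is chosen so that $I_s$ has Fourier symbol $|\xi|^{-s}$. The letters $c,C$ denote positive constants depending only on $d$ and $\alpha$.

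The trace inequality of Maz'ya and Meyers–Ziemer says that $\int|u|\,d\mu\le C\|\nabla u\|_1$ for $u\in C_c^\infty$ whenever $\mu(B(x,r))\le r^{d-1}$ for all balls. The main theorem of Spector's paper [S1, Theorem 1.3] says that its fractional analogue fails. There is no constant $C$ such that
$$
\int|u|\,d\mu\le C\|D^\alpha u\|_1 \tag{1}
$$
for all measures with $\mu(B(x,r))\le r^{d-\alpha}$ and all continuous $u\in L^q$, $1\le q<d/(1-\alpha)$, with $D^\alpha u\in L^1$. We prove this in an explicit form.

**Theorem 1.** *The measure $d\mu=|x_d|^{-\alpha}dx$ satisfies $\mu(B(x,r))\le \frac{2^d}{1-\alpha}\,r^{d-\alpha}$ for all balls. For each $0<\varepsilon\le\frac14$ there is a smooth $u_\varepsilon\in L^1\cap L^\infty(\mathbb R^d)$ with*
$$
\|D^\alpha u_\varepsilon\|_1\le 2d,\qquad \int|u_\varepsilon|\,d\mu\ge c\log\frac1\varepsilon .
$$

Thus (1) fails for every $d$, $\alpha$ and $q$, even if the constant is allowed to depend on the measure.

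### The previous proof

The proof in [S1] passes through the Riesz transform $R=\nabla I_1$. It has four steps.

1. Surface integrals over the faces of a cube $Q$ show that $R\chi_Q$ blows up logarithmically near a face.
2. The semigroup law gives the pointwise bound $|Rv|\le CI_s|(-\Delta)^{s/2}v|$ for mollifications $v$ of $\chi_Q$.
3. An estimate of Adams [A] shows that $I_s$ maps measures of growth $r^{d-1}$ to measures of growth $r^{d-\alpha}$. It is applied to surface measures on squares parallel to the face.
4. The mollification is removed, and then the squares are moved towards the face.

Raiţă, Spector and Stolyarov [RSS] use a similar scheme for divergence-free fields. I know of no other proof for $d\ge2$.

For $d=1$, Comi and Stefani [CS, §1.2] observe that an explicit function of bounded fractional variation is not integrable against $|x|^{-\alpha}dx$. The weight $|x_d|^{-\alpha}$ also occurs in their paper, in a positive result: (1) holds for this weight when $u\ge0$ [CS, Corollary 1.9].

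### What is new

We keep Spector's idea of testing with the fractional Laplacian of a smoothed cube, but none of the four steps is needed. The test function has constant sign outside the cube. Its integral against $|x_d|^{-\alpha}$ over the opposite half-space can therefore be computed exactly by scaling. Section 2 contains the whole proof.

The paper [S1] also gives a streamlined proof of the following inequality from [S2].

**Theorem 2** (Spector). *Let $d\ge2$ and $1\le q<d/(1-\alpha)$. If $u\in L^q(\mathbb R^d)$ and $D^\alpha u\in L^1$, then*
$$
\|u\|_{L^{d/(d-\alpha),1}}:=\int_0^\infty|\{|u|>t\}|^{1-\alpha/d}\,dt\le C\|D^\alpha u\|_1 .
$$

Section 3 proves this without the heat kernels, maximal functions and Riesz transform bounds used in [S1].

Section 4 contains two results that are, to my knowledge, new. They are not used in the proofs of Theorems 1 and 2.

- The chain rule $\|D^\alpha|u|\|_1\le C\|D^\alpha u\|_1$ fails in every dimension.
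- The failure of weak-type Riesz transform bounds for $\mathcal H^{d-\beta}_\infty$, proved in [S1] for $\beta\in[1,d)$, extends to all $\beta\in(0,d)$.

## 2. Proof of the main theorem

### A standard fact

Write $\delta_hv(x)=v(x+h)-v(x)$. The fractional Laplacian $\Lambda=(-\Delta)^{s/2}$ is
$$
\Lambda v(x)=-c_0\int_{\mathbb R^d}\frac{\delta_hv(x)}{|h|^{d+s}}\,dh,
\qquad \frac1{c_0}=\int_{\mathbb R^d}\frac{1-\cos h_1}{|h|^{d+s}}\,dh .
$$
We need only the classical fact that it inverts $I_s$.

**Fact.** *If $v\in C_c^\infty$, then $\Lambda v$ is smooth, it and its derivatives lie in $L^1\cap L^\infty$, and $I_s\Lambda v=v$. In particular, $D^\alpha\Lambda v=\nabla v$.*

For completeness we recall the proof. Put
$$
Gv(x)=\int_{\mathbb R^d}\frac{|\delta_hv(x)|}{|h|^{d+s}}\,dh.
$$
The $L^1$ and $L^\infty$ norms of $\delta_hv$ are $O(\min(|h|,1))$, so $Gv\in L^1\cap L^\infty$. The same holds for every derivative of $v$. This gives the regularity of $\Lambda v$ and, by Fubini's theorem, $I_s\Lambda v=\Lambda I_sv$. By rotation and scaling, $\Lambda e^{ix\cdot\xi}=|\xi|^se^{ix\cdot\xi}$ and $Ge^{ix\cdot\xi}=C|\xi|^s$. We may therefore apply $\Lambda$ under the integral in $I_sv(x)=(2\pi)^{-d}\int|\xi|^{-s}\hat v(\xi)e^{ix\cdot\xi}d\xi$, and the result is $v(x)$.

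### Proof of Theorem 1

A ball of radius $r$ lies in a cube of side $2r$, and $|t|^{-\alpha}$ decreases in $|t|$. Hence
$$
\mu(B(x,r))\le(2r)^{d-1}\int_{-r}^r|t|^{-\alpha}dt=\frac{2^d}{1-\alpha}\,r^{d-\alpha}.
$$

Let $0\le v\in C_c^\infty(\{y_d>0\})$ and put $u=\Lambda v$, so that $D^\alpha u=\nabla v$. If $x_d<0$, then $v(x)=0$, and so
$$
|u(x)|=c_0\int\frac{v(y)}{|x-y|^{d+s}}\,dy.
$$
Apply Tonelli's theorem and substitute $x=(y',0)+y_dz$. Since $\alpha+s=1$,
$$
\int_{\{x_d<0\}}|u|\,d\mu
=c_0\int v(y)\int_{\{x_d<0\}}\frac{dx}{|x_d|^{\alpha}|x-y|^{d+s}}\,dy
=\kappa\int\frac{v(y)}{y_d}\,dy, \tag{2}
$$
where $\kappa=c_0\int_{\{z_d<0\}}|z_d|^{-\alpha}|z-e_d|^{-d-s}dz>0$.

Now take $v(y)=\eta(y_1)\cdots\eta(y_d)$, where $\eta\in C_c^\infty((0,1))$ rises monotonically to $1$, equals $1$ on $[\varepsilon,1-\varepsilon]$, and then falls monotonically to $0$. Since $\int|\eta'|=2$ and $\int\eta\le1$, we have $\|\nabla v\|_1\le2d$. On the other hand,
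$$
\int\frac{v(y)}{y_d}\,dy\ge(1-2\varepsilon)^{d-1}\log\frac{1-\varepsilon}{\varepsilon}\ge2^{-d}\log\frac1\varepsilon .
$$
By (2), $u_\varepsilon=\Lambda v$ has the required properties. ∎

### The Hausdorff content form

For $0<\sigma<d$, the content $\mathcal H^\sigma_\infty(A)$ is the infimum of $\sum\omega_\sigma r_i^\sigma$ over covers of $A$ by balls of radii $r_i$, where $\omega_\sigma>0$ is a normalizing constant. Summing over a cover shows that
$$
\nu(B(x,r))\le Kr^\sigma\ \text{ for all balls}
\quad\Longrightarrow\quad
\mathcal H^\sigma_\infty(A)\ge\frac{\omega_\sigma}{K}\,\nu(A). \tag{3}
$$
Thus Theorem 1 also gives
$$
\int_0^\infty\mathcal H^{d-\alpha}_\infty(\{|u_\varepsilon|>t\})\,dt\ge c\log\frac1\varepsilon,
$$
which is the second form of the noninequality in [S1].

## 3. Proof of the Lorentz inequality

The reduction to sets by the coarea formula is due in this setting to Spector [S2]. Hu, Yang and Yuan [HYY] combine it with the integral formula for $\Lambda$. They treat general measures, using a dyadic argument to estimate $G\chi_E$. For related results on divergence-free fields and Hodge systems, see [HS, GHS].

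The shortcut here is to take the Lorentz norm before integrating in $h$. The function $|\delta_h\chi_E|$ is an indicator, so its norm is explicit. The resulting bound on differences is of a type due to Kolyada (see [K]), and we prove it directly.

Put $\theta=1-\alpha/d$ and $N(g)=\int_0^\infty|\{|g|>t\}|^\theta dt$, so that $N(\chi_A)=|A|^\theta$. Let $P(E)$ denote the perimeter of $E$. We use the following textbook facts.

- $N$ is a Banach function norm [BS, Chapter 4, Theorem 4.3]. In particular it satisfies Minkowski's integral inequality, and $N(g)<\infty$ implies $g\in L^1_{\rm loc}$.
- If $|E|<\infty$, then $\|\delta_h\chi_E\|_1\le|h|P(E)$ and $|E|\le CP(E)^{d/(d-1)}$. These are the translation and isoperimetric inequalities [AFP, Chapter 3].
- If $v\in W^{1,1}_{\rm loc}$, then $\int_{\mathbb R}P(\{v>t\})\,dt=\|\nabla v\|_1$. This is the coarea formula [AFP, Theorem 3.40].

**Step 1: sets.** Let $|E|<\infty$ and $P(E)=\ell^{d-1}$ with $0<\ell<\infty$. Then
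$$
N(\delta_h\chi_E)=\|\delta_h\chi_E\|_1^\theta
\le\min\big(|h|P(E),\,2|E|\big)^\theta
\le C\ell^{d\theta}\min(|h|/\ell,1)^\theta .
$$
We have $d\theta-s=d-1$, and $0<s<\theta$ because $d\ge2$. Substituting $h=\ell z$ gives
$$
N(G\chi_E)\le\int\frac{N(\delta_h\chi_E)}{|h|^{d+s}}\,dh
\le C\ell^{d-1}\int\frac{\min(|z|,1)^\theta}{|z|^{d+s}}\,dz\le CP(E). \tag{4}
$$
If $P(E)=0$, then $|E|=0$ and this bound is trivial.

**Step 2: functions.** Let $v=I_su$, so that $\nabla v=D^\alpha u$. Since $q<d/s$, we can choose $r$ with $d/(d-s)<r<q'$, where $q'$ is the conjugate exponent. The kernel of $I_s$ lies in $L^1+L^r$. Young's inequality therefore gives $I_s|u|\in L^q+L^m$ for some $1\le m<\infty$.

It follows that the sets $E_t=\{v>t\}$ for $t>0$ and $E_t=\{v\le t\}$ for $t<0$ have finite measure. They satisfy $P(E_t)=P(\{v>t\})$ and $|\delta_hv|=\int_{\mathbb R}|\delta_h\chi_{E_t}|\,dt$. Minkowski's inequality, (4) and the coarea formula give
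$$
N(Gv)\le\int_{\mathbb R}N(G\chi_{E_t})\,dt\le C\int_{\mathbb R}P(E_t)\,dt=C\|D^\alpha u\|_1. \tag{5}
$$

**Step 3: inversion.** By (5), the integral defining $\Lambda v$ converges absolutely almost everywhere. For $\varphi\in C_c^\infty$,
$$
\int\varphi\,\Lambda v=\int v\,\Lambda\varphi=\int u\,I_s\Lambda\varphi=\int u\varphi .
$$
The first equality comes from integrating $\int\varphi\,\delta_hv=\int v\,\delta_{-h}\varphi$ against $|h|^{-d-s}dh$. The second uses the symmetry of the kernel of $I_s$. Fubini's theorem applies in both, because $Gv\in L^1_{\rm loc}$, $G\varphi\in L^1\cap L^\infty$ and $I_s|u|\in L^q+L^m$. The third equality is the Fact.

Hence $|u|=|\Lambda v|\le c_0Gv$ almost everywhere, and (5) proves Theorem 2. ∎

## 4. Two complements

### The chain rule

Shieh and Spector [SS, Open Problem 1.4] asked whether $\|D^\alpha|u|\|_1\le C\|D^\alpha u\|_1$. Comi and Stefani [CS] disproved this for $d=1$ and left the case $d\ge2$ open. Theorem 1 uses the same weight as their Hardy inequality for nonnegative functions, and the two results together settle the question. We include a proof of the case of their inequality that we need.

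**Corollary 3.** *In every dimension, the functions of Theorem 1 satisfy $\|D^\alpha u_\varepsilon\|_1\le2d$ and $\|D^\alpha|u_\varepsilon|\|_1\ge c\log(1/\varepsilon)$.*

*Proof.* The kernel of $I_s$ lies in $L^a+L^b$ for some $1<a<b<\infty$. So $I_s$ maps $L^1\cap L^\infty$ to continuous functions vanishing at infinity. The function $|u_\varepsilon|$ and its weak gradient lie in $L^1\cap L^\infty$. Hence $w=I_s|u_\varepsilon|$ is $C^1$ and vanishes at infinity, and
$$
w(x',0)\le\int_0^\infty|\partial_dw(x',t)|\,dt.
$$
Integrate in $x'$; for $d=1$ no integration is needed. By Tonelli's theorem and scaling,
$$
\|D^\alpha|u_\varepsilon|\|_1
\ge\frac1{\gamma(s)}\int|u_\varepsilon(y)|\int_{\mathbb R^{d-1}}\frac{dx'}{|(x',0)-y|^{d-s}}\,dy
=c\int\frac{|u_\varepsilon(y)|}{|y_d|^{\alpha}}\,dy .
$$
Now apply Theorem 1. ∎

### The Riesz transform

Our proof of Theorem 1 bypasses [S1, Lemma 1.5]. That lemma shows that $R$ has no weak-type bound on the Choquet space $L^1(\mathcal H_\infty^{d-\beta})$ for $\beta\in[1,d)$. Open Problem 1.6 of [S1] asks whether, for $\beta\in(0,1)$, this space also contains a function $u$ with
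$$
\sup_{t>0}\,t\,\mathcal H^{d-\beta}_\infty(\{|Ru|>t\})=\infty.
$$
The space contains $C_c(\mathbb R^d)$, so the next theorem gives an affirmative answer for the whole range at once. Here $R_d$ is the last component of $R$, with symbol $i\xi_d/|\xi|$.

**Theorem 4.** *There is $u\in C_c(\mathbb R^d)$ such that, for every $\beta\in(0,d)$, every $t>0$ and every representative of $R_du\in L^2$,*
$$
\mathcal H^{d-\beta}_\infty(\{|R_du|>t\})\ge2^{-d-1}\omega_{d-\beta}.
$$

The proof takes the classical bounded periodic function with a large conjugate function and makes it oscillate rapidly, as in standard transference arguments.

*Proof.* Fix a real $\varphi\in C_c^\infty$ equal to $1$ on $Q=[0,1]^d$. For $0<\rho<1$ let
$$
F(\tau)=-\log(1-\rho e^{2\pi i\tau})=\sum_{k\ge1}\frac{\rho^k}{k}e^{2\pi ik\tau}.
$$
Then $|\operatorname{Im}F|\le\pi/2$ and $\operatorname{Re}F\ge-1$, while $F(0)\to\infty$ as $\rho\to1$. By dominated convergence,
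$$
\|R_d(\varphi e^{i\lambda x_d})-i\varphi e^{i\lambda x_d}\|_\infty
\le\int|\hat\varphi(\xi)|\left|\frac{\xi_d+\lambda}{|\xi+\lambda e_d|}-1\right|d\xi\longrightarrow0
\quad\text{as }\lambda\to+\infty.
$$
Take $\lambda=2\pi kn$ and sum against the summable coefficients $\rho^k/k$. Since $R_d$ preserves real functions, taking imaginary parts gives
$$
\big\|R_d\big(\varphi\operatorname{Im}F(nx_d)\big)-\varphi\operatorname{Re}F(nx_d)\big\|_\infty\longrightarrow0
\quad\text{as }n\to\infty. \tag{6}
$$

For each $j\ge1$, choose such a function $F_j$ and a number $a_j\in(0,1)$ with $\operatorname{Re}F_j\ge4^j$ on $[0,a_j]$. Then choose an integer $n_j\ge a_j^{-j}$ for which the norm in (6) is at most $1$. Set
$$
u_j=\varphi\operatorname{Im}F_j(n_jx_d),\qquad
u=\sum_{j\ge1}2^{-j}u_j,\qquad
A_j=\{x\in Q:\ n_jx_d\in[0,a_j]+\mathbb Z\}.
$$
The series converges uniformly and in $L^2$, and $u\in C_c$. We have $R_du_i\ge-2$ on $Q$ for every $i$, and $R_du_j\ge4^j-1$ on $A_j$. Therefore
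$$
R_du\ge2^j-2\quad\text{almost everywhere on }A_j. \tag{7}
$$

Given $\beta$ and $t$, choose $j\ge1/\beta$ with $2^j-2>t$. Let $d\nu=a_j^{-1}\chi_{A_j}dx$, which is a probability measure. We claim that $\nu(B)\le2^{d+1}r^{d-\beta}$ for every ball $B$ of radius $r$.

- If $r\le1/n_j$, then $a_j^{-1}\le n_j^\beta\le r^{-\beta}$, so $\nu(B)\le2^dr^{d-\beta}$.
- If $1/n_j\le r\le1$, then $B$ meets at most $2rn_j+2$ periods in the $x_d$ direction. So $\nu(B)\le(2r)^{d-1}(2r+2/n_j)\le2^{d+1}r^d\le 2^{d+1}r^{d-\beta}$.
- If $r\ge1$, then $\nu(B)\le1\le r^{d-\beta}$.

By (7), $\nu(\{|R_du|>t\})=1$. The theorem now follows from (3). ∎
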